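\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vx}[4]{(#1{\to}#2\,|\,#3{\to}#4)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A fourth-order barrier for positive spectral functions\\ in diagrammatic many-body theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vertex corrections to the $GW$ approximation can make the spectral function negative, and one may hope to repair this by summing further Feynman diagrams. We prove that the repair requires all of them. We let every diagram carry an arbitrary real weight, and ask only that the ground-state spectral function of every finite lattice be positive semi-definite at weak coupling. If such an approximation is exact through fourth order, or if it is self-consistent and contains $GW$ and second-order exchange, then every skeleton diagram beyond first order has its exact weight. In particular, positivity fails for the parquet and fluctuation-exchange approximations, and for Hedin's expansion at every finite order beyond $GW$. The proof rests on a converse to the cutting rules: positivity forces the weights to be inner products of half-diagrams. The order four is optimal. We construct a conserving self-energy that is exact through third order and is positive, both in the ground state at weak coupling and on the Keldysh contour for all couplings and all times.
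\end{abstract}

\section{Introduction}

An approximation to the single-particle Green's function is usually specified by a choice of Feynman diagrams. One expression then covers equilibrium and non-equilibrium systems~\cite{book}, it can be dressed self-consistently, and it obeys the conservation laws if it derives from a functional $\Phi$~\cite{Baym}. The real-time content of any diagram can be extracted with the contour calculus of Hyrk\"as, Karlsson and van Leeuwen~\cite{contour}, which builds on work of Danielewicz~\cite{Danielewicz}. Their main example is the double triangle, the first vertex correction to $GW$~\cite{Hedin}.

A choice of diagrams need not, however, give a positive spectral function. Minnhagen found negative spectra for the first vertex correction in the electron gas~\cite{Minnhagen}. Such a failure destroys the probabilistic meaning of the spectrum, and also the analytic properties on which self-consistency and sum rules depend~\cite{Karlsson}.

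Stefanucci, Pavlyukh, Uimonen and van Leeuwen~\cite{PSD} restored positivity by cutting diagrams into halves and completing the square. The contour calculus was later used to extend their method to finite temperature and non-equilibrium, and to prove positivity of the second Born, $GW$ and $T$-matrix approximations in that setting~\cite{cutting}. The algebraic-diagrammatic construction~\cite{ADC} offers another route, and both have recently produced positive vertex corrections~\cite{Bruneval,Marie,Pavlyukh}. These methods give sufficient conditions. In general they add only particular cuts or time orderings of higher diagrams, so that the result is no longer a sum of whole diagrams and Baym's construction does not apply to it. This leaves a basic question, which to our knowledge has remained open. Is there a sum of whole diagrams, and in particular a conserving one, that includes the vertex correction and is positive? Is there a hierarchy of such sums of increasing accuracy?

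We obtain two results. First, the answer to both questions is no. A positive approximation that treats sixteen diagrams of order at most four correctly must treat every skeleton diagram beyond first order correctly. This holds for arbitrary real weights and infinite resummations, whether or not they are conserving. Second, the barrier lies exactly at fourth order, since there is an explicit approximation that is conserving, positive and exact through third order.

The matrices used in the proof are analogues of the connection matrices of graph theory~\cite{FLS,Szegedy}. Our first task is to deduce their positivity from that of a physical spectrum. The subsequent use of null vectors is in the spirit of Pawula's theorem on the Kramers--Moyal expansion~\cite{Pawula}. A different obstruction, which concerns the compatibility of the parquet and Baym--Kadanoff conditions on the vertex and does not involve positivity, is due to Smith~\cite{Smith}.

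Section~\ref{sec:background} defines the class of approximations and states the main theorem. Section~\ref{sec:halves} introduces half-diagrams and a necessary condition for positivity, which is proved in Section~\ref{sec:lattice}. The main theorem is derived from it in Section~\ref{sec:rigidity}. Section~\ref{sec:third} contains the third-order construction, Section~\ref{sec:applications} the consequences for standard approximations, and Section~\ref{sec:conclusions} our conclusions.

\section{Theoretical Background and Motivation}
\label{sec:background}

\subsection{Weighted diagrammatic expansions}

We consider fermions on a finite set of sites, whose labels include spin, with Hamiltonian
\begin{equation}\label{eq:H}
\hat H=\sum_{xy}h_{xy}\hat\psi^\dagger_x\hat\psi_y
+\frac{\lambda}{2}\sum_{xy}v_{xy}\hat\psi^\dagger_x\hat\psi^\dagger_y\hat\psi_y\hat\psi_x .
\end{equation}
Here $h$ is Hermitian and invertible, $v$ is real and symmetric, and the chemical potential is zero. We use $G_{xy}(z,z')=\la\mathcal T\hat\psi_x(z)\hat\psi_y^\dagger(z')\ra$, which is $i$ times the customary Green's function. Until Section~\ref{sec:third} we need only the vertical branch $z=-i\tau$ at zero temperature. There the free propagator is
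\begin{equation}\label{eq:g}
g(\tau)=\sum_\epsilon \sgn(\epsilon)\,\Theta(\epsilon\tau)\,e^{-\epsilon\tau}P_\epsilon ,
\qquad g(0)=g(0^-),
\end{equation}
where $P_\epsilon$ projects onto the eigenspace of $h$ with eigenvalue $\epsilon$.

A \emph{vertex} will mean an interaction line together with its two ends. Each end has two \emph{slots}, an entry and an exit. We write
\[
\vx pqrs=\vx rspq
\]
for the vertex at which line $p$ enters and $q$ leaves at one end, while $r$ enters and $s$ leaves at the other. A \emph{diagram} $D$ of order $n$ is a connected arrangement of $n$ vertices and $2n+1$ directed lines that fill all slots. One line starts at an external point at time $0$, and one ends at an external point at time $\tau$. Diagrams are taken up to relabelling, and the external points leave them no symmetries. If $D$ has $\ell$ fermion loops, its value is
\begin{equation}\label{eq:value}
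D(\tau)=(-1)^{n+\ell}\sum_{\rm sites}\int_{\mathbb R^n}d\tau_1\cdots d\tau_n
\prod_{\rm vertices}v\prod_{\rm lines}g .
\end{equation}

An \emph{approximation} assigns to each diagram a real weight $w(D)$ that does not depend on the system. It defines the formal series
\begin{equation}\label{eq:series}
G(\tau)=\sum_{n\ge0}\lambda^nG^{(n)}(\tau),\qquad
G^{(n)}(\tau)=\sum_{D\text{ of order }n}w(D)D(\tau).
\end{equation}
The exact theory has $w=1$, and a partial summation has weights $0$ and $1$. We call $w$ \emph{exact through order $n$} if $w=1$ on all diagrams of order at most $n$.

Joining the two external lines of $D$ into a single line gives a closed diagram $\bar D$. Any division of its vertices into two non-empty sets cuts an even number of lines. We call $D$ a \emph{skeleton} if this number is always at least four. These are the usual skeleton self-energy diagrams with two external lines attached. An approximation is \emph{self-consistent} if it arises from the Dyson equation with a self-energy that is a weighted sum of skeletons evaluated with $G$. The weight of any diagram is then the product of the weights of the skeletons from which it is built. Baym's conserving approximations are the self-consistent ones whose skeleton weights depend only on $\bar D$.

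\subsection{Positivity and the main result}

We call an approximation \emph{positive} if for every $h$ and $v$ there are non-zero couplings $\lambda\to0$ and positive semi-definite (PSD) matrix measures $\mathcal A_\lambda$ such that
\begin{equation}\label{eq:positive}
\int_{[0,\infty)} e^{-\omega\tau}\mathcal A_\lambda(d\omega)
=\sum_{n=0}^{r}\lambda^nG^{(n)}(\tau)+o(\lambda^r)
\end{equation}
for each fixed $\tau>0$ and $r$. This is a weak requirement. The series need not converge, any method of summation is allowed, and the admissible couplings may depend on the system. The exact theory is positive by the Lehmann representation.

Let $D_d$ and $D_x$ be the direct and exchange skeletons of second order. The diagram $D_x$ is the lowest term of the double-triangle self-energy. Let $D_3$ and $D_4$ be the ring diagrams of third and fourth order, that is, the terms of $GW$ with two and three bubbles. Finally, inserting $D_d$ or $D_x$ into one of the three internal lines of $D_d$ or $D_x$ gives twelve diagrams of fourth order, which we call the \emph{insertion diagrams}.

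\begin{theorem}\label{thm:main}
If a positive approximation gives weight one to $D_d$, $D_x$, $D_3$, $D_4$ and the twelve insertion diagrams, then it gives weight one to every skeleton of order at least two.
\end{theorem}

For a self-consistent approximation the condition on the insertion diagrams follows from $w(D_d)=w(D_x)=1$. Four diagrams then determine the entire correlation self-energy functional.

\section{Properties of Half-Diagrams}
\label{sec:halves}

A \emph{half-diagram} of rank $N\ge1$ is a connected arrangement of vertices and internal lines in which $N+1$ entries and $N+1$ exits are left open. No line may join a vertex to itself. One open entry is the \emph{root}, labelled $0$. The other open slots are the \emph{legs}. The $N$ incoming and $N+1$ outgoing legs carry distinct labels from a fixed set.

The mirror image $B^*$ of a half-diagram $B$ is obtained by reversing all arrows. If $A$ and $B$ have the same rank, joining equally labelled legs and attaching the roots to the external points gives a diagram $B^*A$. We define
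\begin{equation}
\la B,A\ra=w(B^*A),
\end{equation}
and extend this to formal complex linear combinations, antilinearly in $B$. For a list $A_1,\dots,A_m$ of equal rank, we call $\la A_j,A_i\ra$ the \emph{gluing matrix}.

As an example of rank one, take
\begin{equation}\label{eq:VR}
V=\vx0cab,\qquad V'=\vx0bac,\qquad R=\vx0c12\vx21ab .
\end{equation}
Repeated labels denote internal lines. Thus $V'$ is the exchange partner of $V$, and $R$ is $V$ screened by one bubble. We have
\begin{equation}\label{eq:four}
V^*V=D_d,\qquad V'^*V=D_x,\qquad V^*R=D_3,\qquad R^*R=D_4 .
\end{equation}
For $GW$ plus second-order exchange, the gluing matrix of $V,V',R$ is
\[
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix},
\]
with determinant $-1$. These terms therefore do not form a sum of squares. The next theorem says that such a defect can never be compensated by other cuts or other orders.

\begin{theorem}\label{thm:gluing}
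All gluing matrices of a positive approximation are PSD. If some gluing matrix is not PSD, there is a fixed system \eqref{eq:H} on which any Green's function with asymptotic expansion \eqref{eq:series} fails to have a PSD spectral representation for all sufficiently small $\lambda\ne0$.
\end{theorem}

We prove this in Section~\ref{sec:lattice}, and record here two consequences. For a positive approximation, the combinations of half-diagrams of a given rank form an inner product space after null vectors are divided out. We write $[A]$ for the vector of $A$. Computing the norm of $[A]-[B]$ gives the rule
\begin{equation}\label{eq:null}
\la A,A\ra=\la B,B\ra=\la B,A\ra=1\quad\Longrightarrow\quad[A]=[B].
\end{equation}

Such identities can be used inside larger half-diagrams. An \emph{initial part} of a half-diagram $C$ is a half-diagram formed by a connected set of its vertices, including the root vertex, and all lines between them.

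\begin{lemma}[Substitution]\label{lem:sub}
Let $A$ be an initial part of $C$ such that every connected component of the remaining vertices carries a leg of $C$. Let $C'$ be obtained by replacing $A$ with $A'$. If $[A]=[A']$, then $[C]=[C']$.
\end{lemma}

\begin{proof}
For any $B$, the vertices of $B^*C$ outside $A$ form a connected set, since each remaining component is joined to $B^*$. They therefore form the mirror image of a half-diagram $B_1$. Hence $\la B,C\ra=\la B_1,A\ra=\la B_1,A'\ra=\la B,C'\ra$.
\end{proof}

\section{Gluing Matrices as Spectral Weights}
\label{sec:lattice}

To prove Theorem~\ref{thm:gluing} we construct a lattice with a particular excitation that, to lowest order, can be reached only through prescribed half-diagrams. The spectral weight of this excitation will reproduce their gluing matrix.

\subsection{Building the Lattice}

Let $A_1,\dots,A_m$ be disjoint copies of half-diagrams of rank $N$, with $n_1,\dots,n_m$ vertices. Repetitions are allowed. We give one line in each closed fermion loop a phase $\theta$, to be chosen later, and give all other lines the phase zero. For every leg label $l$ we choose $\omega_l>0$ so that these $2N+1$ numbers are linearly independent over $\mathbb Q$. We set $E_*=\sum_l\omega_l$ and fix $\Omega>E_*$.

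The one-particle space has an orthonormal basis $|s\ra$ indexed by all slots of all the $A_i$. The matrix $h$ is block diagonal, with three kinds of blocks.
\begin{enumerate}
\item The root $r_i$ of $A_i$ forms a block with $h=\Omega$.
\item An internal line from slot $s$ to slot $s'$, with phase $\theta$, forms a block with $h=\Omega(e^{i\theta}|s'\ra\la s|+e^{-i\theta}|s\ra\la s'|)$. By \Eq{eq:g},
\begin{equation}\label{eq:internal}
\la s'|g(\tau)|s\ra=\tfrac12e^{i\theta}e^{-\Omega|\tau|},\qquad
\la s|g(\tau)|s'\ra=\tfrac12e^{-i\theta}e^{-\Omega|\tau|}
\end{equation}
for both signs of $\tau$.
\item The $m$ slots with leg label $l$ form a block with $h=\pm[\omega_l\Pi_l+\Omega(1-\Pi_l)]$. Here $\Pi_l$ is the projector whose entries all equal $1/m$. The sign is $+$ for outgoing and $-$ for incoming legs.
\end{enumerate}

For an end $\xi$ with slots $s,s'$, put $X_\xi=|s\ra\la s'|+|s'\ra\la s|$. The \emph{sites} are the states $(|s\ra\pm|s'\ra)/\sqrt2$, two for each end. Every $X_\xi$ is diagonal in the site basis, with entries $X_\xi(x)\in\{0,\pm1\}$. Writing $u1,u2$ for the ends of a vertex $u$, we define
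\begin{equation}\label{eq:v}
v_{xy}=\sum_u\big[X_{u1}(x)X_{u2}(y)+X_{u2}(x)X_{u1}(y)\big],
\end{equation}
where $u$ runs over all vertices of the $A_i$. This is a system of the form \eqref{eq:H}.

When \Eq{eq:v} is inserted into \Eq{eq:value}, each site sum produces a matrix $X_\xi$ between two propagators. Thus $D(\tau)$ is a sum over \emph{placements}. A placement puts each vertex of $D$ on some $u$, matches their ends, and chooses at each end which of the two slots serves as the entry. Two facts will be used. A vertex placed on $u$ uses each of the four slots of $u$ exactly once, and the two slots used by any line belong to the same block.

\subsection{Isolating a Single Excitation}

Let $\sigma$ assign a sign to each closed fermion loop of $A_i$, and let $A_i^\sigma$ be obtained by reversing the loops with negative sign. With $\theta_i$ the list of loop phases, define
\begin{equation}\label{eq:hat}
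\hat A_i=\sum_\sigma e^{i\sigma\cdot\theta_i}A_i^\sigma .
\end{equation}

\begin{lemma}\label{lem:residue}
For $\tau>0$, each $G^{(n)}(\tau)$ is a finite sum $\sum_Eq_{n,E}(\tau)e^{-E\tau}$ with matrix polynomials $q_{n,E}$. There are non-zero real numbers $c_i$ such that
\begin{equation}\label{eq:residue}
\la r_j|q_{n,E_*}(\tau)|r_i\ra=
\begin{cases}0,&n<n_i+n_j,\\ c_jc_i\la\hat A_j,\hat A_i\ra,&n=n_i+n_j.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We proceed in four steps.
\begin{enumerate}
\item \emph{Time integrals.} Fix a diagram, a placement, one term of \Eq{eq:g} for each line, and an ordering of the times $0,\tau,\tau_1,\dots,\tau_n$. Let $E_k$ be the sum of $|\epsilon|$ over the lines crossing the $k$th gap between successive times. It is positive because the diagram is connected. The integrand is a constant times $\prod_ke^{-E_k\Delta_k}$, where $\Delta_k$ is the length of the gap.

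Each gap outside $[0,\tau]$ integrates to $1/E_k$. The gaps inside give a convolution, whose Laplace transform is $\prod_k(E_k+\zeta)^{-1}$. Partial fractions yield the stated form of $G^{(n)}$. The exponent $E_*$ occurs only if some inside gap has $E_k=E_*$. If exactly one does, the coefficient of $e^{-E_*\tau}$ in the convolution is the product of $(E_k-E_*)^{-1}$ over the other inside gaps.

\item \emph{A selection rule.} Consider a term of $\la r_j|G^{(n)}|r_i\ra$ with such a gap. Since $\Omega>E_*$ and the $\omega_l$ are independent, the gap is crossed by exactly one line from each leg block, with $|\epsilon|=\omega_l$, and by no other line. Let $D_-$ and $D_+$ be the sets of vertices before and after it. Let $\nu_u$ count the vertices of $D_-$ placed on $u$.

Take an internal line of $A_i$ between $u$ and $u'$. The slots of its block are used $\nu_u+\nu_{u'}$ times in $D_-$. No line in that block leaves $D_-$, so this number is even. The slot $r_i$ is used an odd number of times in $D_-$, since exactly one line in its block joins $D_-$ to an external point and none crosses the gap. As $A_i$ is connected, $\nu_u$ is odd for every vertex $u$ of $A_i$. Hence $|D_-|\ge n_i$, and in the same way $|D_+|\ge n_j$. This proves the first case of \Eq{eq:residue}.

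\item \emph{The lowest order.} If $n=n_i+n_j$, then $D_-$ uses each slot of $A_i$ once and uses no other slot. The two slots of each internal line must then be joined to each other. The root is used as an entry. So are the incoming legs, because their lines have negative energy and run backwards in time. This fixes the direction of every open fermion path, while each closed loop can have either direction. Thus $D_-=A_i^\sigma$, and likewise $D_+=(A_j^{\sigma'})^*$. Conversely, each choice of $\sigma$, $\sigma'$ and the time orderings within the two halves occurs exactly once, since diagrams have no symmetries.

\item \emph{Factorization.} Every other gap inside $[0,\tau]$ is crossed by a root line or by an internal line of one of the halves, because the halves are connected. It therefore has $E_k\ge\Omega>E_*$. The energies of the gaps before the distinguished one depend only on $D_-$, and those after it only on $D_+$. By step (i) and \Eq{eq:internal}, the earlier half contributes $\alpha_ie^{i\sigma\cdot\theta_i}$, where
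\[
\alpha_i=m^{-N-1/2}\,2^{-I_i}\sum_{\rm orderings}\;
\prod_{k\text{ before }0}\frac1{E_k}\prod_{k\text{ after }0}\frac1{E_k-E_*}>0 .
\]
Here $I_i$ is the number of internal lines of $A_i$. The sum runs over the orderings of $0$ and the vertices of $A_i$ in which the root vertex is later than $0$, and the products run over the gaps between these times. Reflection in time shows that the later half contributes $\alpha_je^{-i\sigma'\cdot\theta_j}$.

The remaining sign is $(-1)^{n+\ell+N}$, where $(-1)^N$ comes from the $N$ backward lines crossing the gap. By Appendix~\ref{app:signs} it equals $\eta(A_j)\eta(A_i)$, with $\eta=\pm1$ independent of the loop directions. Multiplying by $w((A_j^{\sigma'})^*A_i^\sigma)$ and summing over $\sigma,\sigma'$ gives \Eq{eq:residue} with $c_i=\eta(A_i)\alpha_i$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Obtaining the Gluing Matrix}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
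Suppose that a combination $F$ of half-diagrams has $\la F,F\ra\notin[0,\infty)$. For each half-diagram in $F$, we put into the list $A_1,\dots,A_m$ one copy for every choice of its loop phases from $\{0,\pi/2\}$. For a single loop, the coefficients in \Eq{eq:hat} form the invertible matrix $\left(\begin{smallmatrix}1&1\\ i&-i\end{smallmatrix}\right)$. For several loops they form a tensor power of it. We can therefore write $F=\sum_if_i\hat A_i$.

Let $r=2\max_in_i$. Only finitely many exponents $E$ occur in $G^{(0)},\dots,G^{(r)}$. Choose a real polynomial $p$ with $p(e^{-E_*})=1$ that vanishes at every other $e^{-E}$, to an order exceeding the degrees of all $q_{n,E}$ with $n\le r$. Write $p(t)^2=\sum_k\gamma_kt^k$. For a function $G_\lambda(\tau)$ with asymptotic expansion \eqref{eq:series}, define
\[
M_\lambda=\sum_k\gamma_kG_\lambda(k+1).
\]
This operation sends $\tau^de^{-E\tau}$ to $(-\partial_E)^d[e^{-E}p(e^{-E})^2]$, so through order $r$ it removes all exponents except $E_*$. Lemma~\ref{lem:residue} gives
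\[
\la r_j|M_\lambda|r_i\ra=\lambda^{n_i+n_j}\big[e^{-E_*}c_jc_i\la\hat A_j,\hat A_i\ra+o(1)\big].
\]
For $|\varphi_\lambda\ra=\sum_if_ic_i^{-1}\lambda^{-n_i}|r_i\ra$ we obtain $\la\varphi_\lambda|M_\lambda|\varphi_\lambda\ra\to e^{-E_*}\la F,F\ra$. Hence $M_\lambda$ is not PSD for any sufficiently small $\lambda\neq0$. If $G_\lambda$ had a PSD spectral measure, however, then
\[
M_\lambda=\int e^{-\omega}p(e^{-\omega})^2\,\mathcal A_\lambda(d\omega)
\]
would be PSD.
\end{proof}

The interaction may also be taken to be repulsive. Adding $2+\sum_\xi X_\xi(x)X_\xi(y)$ to \Eq{eq:v} produces a PSD matrix with entries in $\{1,2,3\}$. Each new kind of vertex uses every slot an even number of times. Such vertices leave the selection rule unchanged and cannot occur at the lowest order.

\section{Deriving the Weights of All Skeletons}
\label{sec:rigidity}

We now assume the hypotheses of Theorem~\ref{thm:main}. A \emph{tree} is a half-diagram whose internal lines form a tree on its vertices. Its rank equals its number of vertices. We first show that all trees of a given rank have the same vector, and then reduce an arbitrary skeleton to trees, one vertex at a time.

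\subsection{Trees with One and Two Vertices}

\begin{lemma}\label{lem:two}
The half-diagrams $V$ and $R$, with either labelling of their outgoing legs, have the same unit vector $e_1$. All trees of rank two have the same unit vector $e_2$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:four} and \eqref{eq:null} give $[V']=[V]=[R]$. Interchanging $b$ and $c$ completes the first claim.

A tree of rank two has incoming legs $a,a'$ and outgoing legs $b,b',c$. We call it \emph{outward} if its internal line leaves the root vertex, and \emph{inward} otherwise. The second claim takes three steps.
\begin{enumerate}
\item If two trees carry the same legs on their root vertices, gluing them gives an insertion diagram. By \Eq{eq:null}, every tree therefore has a unit vector that depends only on the legs at its root vertex. For an outward tree these are one incoming and one outgoing leg, and we denote the vector by $t(a,b)$.

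\item Consider the outward trees
\begin{equation}\label{eq:TT}
T=\vx01ab\vx1c{a'}{b'},\qquad T'=\vx01{a'}{b'}\vx1cab .
\end{equation}
With $0'$ the final external line, their gluing is
\[
T'^*T=\vx01ab\,\vx1c{a'}{b'}\,\vx c2ba\,\vx2{0'}{b'}{a'} .
\]
This is the double triangle with one bubble in each screened interaction. It can be cut in a second way. Its first and third vertices form a copy of $R$, and its second and fourth vertices form the mirror image of a copy of $R$. Hence
\begin{equation}\label{eq:crossing}
\la T',T\ra=\la e_1,e_1\ra=1 .
\end{equation}
It follows that $t(a,b)=t(a',b')$ whenever $a\ne a'$ and $b\ne b'$. These relations link the six pairs in a single cycle. All outward trees thus have one vector $e_2$.

\item Let $Q$ be the operation that attaches the vertex $\vx ba{\hat a}{\hat b}$ to the legs $a$ and $b$, after which $\hat a,\hat b$ take over their labels. In $QT$, the root vertex and the new vertex form a copy of $R$. Replacing it by $V$ with Lemma~\ref{lem:sub} returns $T$, so $[QT]=e_2$. By substitution and relabelling, attaching one end of a vertex to any incoming and outgoing leg of any outward tree gives $e_2$.

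With a suitable naming of its legs, any inward tree is $U=\vx0b1{b'}\vx a1{a'}c$. Then
\[
QU=\vx0b1{b'}\,\vx ba{\hat a}{\hat b}\,\vx a1{a'}c .
\]
The first two vertices form an outward tree, to which the third is attached by one end. Thus $[QU]=e_2$. Since $(QT)^*U$ and $T^*(QU)$ are the same diagram,
\[
\la e_2,[U]\ra=\la QT,U\ra=\la T,QU\ra=1 .
\]
Both vectors have norm one, so $[U]=e_2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{General Trees}

\begin{lemma}\label{lem:trees}
For every $N$, all trees of rank $N$ have the same vector $e_N$.
\end{lemma}

\begin{proof}
We use induction, with $N\ge3$. Every tree has a \emph{leaf}, meaning a vertex other than the root vertex that carries three legs. We regard the labels and slots of these legs as part of the leaf. The legs are either one incoming and two outgoing (type I), or two incoming and one outgoing (type II).

Two trees with a common leaf $L$ have the same vector $f(L)$, by induction and Lemma~\ref{lem:sub}. If $L$ and $L'$ have disjoint sets of legs, we can attach both to a tree of rank $N-2$, and so $f(L)=f(L')$.

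Take two leaves of type I whose sets of legs coincide or differ in one element. Together they use at most four legs, of which at most two are incoming and at most three are outgoing. At least three legs remain, and they include both directions. Some third leaf is therefore disjoint from both. Changing one leg at a time shows that $f$ is constant on type I. A leaf of type II leaves at least one incoming and three outgoing legs unused, so it is disjoint from a leaf of type I. Hence $f$ is constant.
\end{proof}

\subsection{Closing Loops}

\begin{lemma}\label{lem:close}
Let $C$ be obtained by attaching a vertex to a tree by one, two or three lines. If $C$ has rank $N\ge1$, then $[C]=e_N$.
\end{lemma}

\begin{proof}
For one line, $C$ is a tree. In the other cases the new vertex $u$ retains a leg, so Lemmas~\ref{lem:sub} and~\ref{lem:trees} allow us to replace the tree by any other with the same legs.
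\begin{enumerate}
\item \emph{A tree of rank two, and three lines of which two leave the tree.} Write $u=\vx ba{b'}d$ and choose the tree $\vx01ab\vx1{b'}{a'}c$. Its root vertex and $u$ form a copy of $R$, which we replace by $\vx0d{b'}1$. Together with the remaining vertex this is again a copy of $R$. Thus $[C]=e_1$.

\item \emph{A tree of rank two, and three lines of which two enter the tree.} Write $u=\vx bad{a'}$ and choose the tree $\vx0b1{b'}\vx a1{a'}c$. Its root vertex and $u$ form a tree, to which the remaining vertex is attached as in case (i). Thus $[C]=e_1$.

\item \emph{A tree of rank one, and two lines.} One of the two legs taken by $u$ is outgoing. Call it $c$, and replace the tree by $R$ as written in \Eq{eq:VR}. The root vertex and $u$ now form a tree, to which the other vertex of $R$ is attached by three lines. Cases (i) and (ii) give $[C]=e_1$.

\item \emph{A tree of rank two, and two lines.} If $u$ takes at least one outgoing leg, choose a tree that carries both legs on its root vertex. By case (iii), this vertex and $u$ can be replaced by a single vertex, which leaves a tree. If $u$ takes both incoming legs, choose an outward tree. Then its root vertex and $u$ form a tree, and the remaining vertex takes two outgoing legs of that tree. This is the situation just treated. Thus $[C]=e_2$.

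\item \emph{A tree of higher rank.} The vertex $u$ takes at most two legs of each direction. Choose a tree in which these legs belong to an initial part with two vertices, and in which all further vertices hang from another of its three outgoing legs. By the previous cases, this initial part and $u$ can together be replaced by a tree. The result is a tree.\qedhere
\end{enumerate}
\end{proof}

\subsection{An Arbitrary Skeleton}

We need one result from graph theory~\cite{LEC}. If a connected graph has no cut vertex and $x,y$ are adjacent, then its vertices can be ordered with $x$ first and $y$ last so that every other vertex has both an earlier and a later neighbour.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a skeleton of order $n\ge2$. The graph $\bar D$ has no cut vertex and no line from a vertex to itself, since either would give a division that cuts only two lines. In particular, the vertices $x$ and $y$ attached to the external points at $0$ and $\tau$ are distinct. They are adjacent in $\bar D$, so the vertices can be ordered as above.

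For $1\le k\le n-1$, let $C_k$ consist of the first $k$ vertices. It is connected. At least four lines of $\bar D$ join it to the other vertices, so it is a half-diagram of some rank $N_k\ge1$. For $k\le n-2$, the next vertex has an earlier and a later neighbour, and is therefore attached to $C_k$ by one, two or three lines. Starting from $[C_1]=e_1$, Lemmas~\ref{lem:sub} and~\ref{lem:close} give $[C_k]=e_{N_k}$ for every $k$. Finally, $C_{n-1}$ has rank one and $y$ is the mirror image of a tree of rank one. Hence $w(D)=\la e_1,e_1\ra=1$.
\end{proof}

\section{A Conserving and Positive Third-Order Approximation}
\label{sec:third}

\subsection{Combining the Ladders}

We now show that third-order accuracy is attainable. On either the vertical branch or the Keldysh contour, let $*$ denote convolution with the measure $i\,dz$, so that the Dyson equation reads $G=g+g*\Sigma*G$. Define
\[
\tilde G_{ab}(z,z')=-G_{ba}(z',z),\qquad K^p=G\otimes G,\qquad K^h=G\otimes\tilde G,
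\]
where both factors in each product have the arguments $(z,z')$. Define also the real symmetric matrices
\[
u^p_{ab,cd}=\tfrac12v_{ab}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),\qquad
u^h_{ab,cd}=v_{ac}\delta_{ab}\delta_{cd}-v_{ab}\delta_{ac}\delta_{bd}.
\]
In each channel let $L$ solve $L=K-\kappa K*uL$. The particle-particle and particle-hole ladder self-energies at coupling $\kappa$ are
\begin{equation}\label{eq:ladders}
\begin{split}
\Sigma^p_{aa'}(\kappa)&=2\kappa^2\sum_{bb'}(u^pL^pu^p)_{ab,a'b'}\,\tilde G_{bb'},\\
\Sigma^h_{aa'}(\kappa)&=\kappa^2\sum_{bb'}(u^hL^hu^h)_{ab,a'b'}\,G_{bb'} .
\end{split}
\end{equation}

At second order, $\Sigma^p$ contains $D_d$ and $D_x$ once each, and $\Sigma^h$ contains them twice each. At order $n\ge3$ the two expressions contain $2$ and $2^n$ distinct diagrams respectively. Together these are all the \emph{necklaces}, the diagrams for which $\bar D$ is a cycle of vertices with neighbours joined by two lines. The signs agree with \Eq{eq:value}, since exchanging the exits of a vertex changes the number of loops by one. Every third-order skeleton is a necklace, because three vertices of degree four without self-lines must be joined pairwise by two lines.

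The fluctuation-exchange approximation~\cite{FLEX} adds the two ladders and subtracts the overcounted second order. We avoid this subtraction by rescaling the coupling:
\begin{equation}\label{eq:third}
\Sigma=\Sigma_{\rm HF}(\lambda)+\tfrac1{27}\big[\Sigma^p(3\lambda)+\Sigma^h(3\lambda)\big].
\end{equation}
Here $\Sigma_{\rm HF}$ is the Hartree--Fock term, and we denote the rest by $\Sigma_c$. The second-order weight is $(1+2)\,3^2/27=1$, and a necklace of order $n\ge3$ has weight $3^{n-3}$. Positive mixtures of self-energies were used in Ref.~\cite{Pavlyukh} to recover the second order; the rescaling recovers the third as well.

We call a function $G$ on the Keldysh contour \emph{admissible} if $G^>$ and $-G^<$ are continuous PSD kernels in their joint site and time arguments, and $G^>(t,t)-G^<(t,t)=1$. Its occupation numbers then lie in $[0,1]$, and the Cauchy--Schwarz inequality gives $\|G^\gtrless(t,t')\|\le1$.

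\begin{theorem}\label{thm:third}
The self-consistent approximation \eqref{eq:third} is conserving, exact through third order, and positive. On the Keldysh contour it has a unique admissible solution for all times, for every real $\lambda$, every continuous Hermitian $h(t)$, and every uncorrelated initial state.
\end{theorem}

Exactness through third order was shown above. The skeleton weights depend only on $\bar D$, so the approximation is $\Phi$-derivable and hence conserving~\cite{Baym}. Positivity in the sense of \Eq{eq:positive} is proved in Appendix~\ref{app:ground}. We turn to the last statement.

\subsection{The Solution on the Keldysh Contour}

Let the initial time be $0$. Given an admissible $G$, let $G'$ solve the Dyson equation with $\Sigma[G]$. The first two steps below are the usual argument for ladder approximations~\cite{cutting}.
\begin{enumerate}
\item By the Schur product theorem, $K^>$ and $K^<$ are PSD kernels in both channels. Writing $K^R=\Theta(t-t')(K^>-K^<)$, the Langreth rules for convolutions~\cite{contour} give
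\[
L^\gtrless=YK^\gtrless Y^\dagger,\qquad Y=(1+i\kappa K^Ru)^{-1},
\]
as operators in real time. The inverse exists on every finite interval because $K^R$ is a bounded Volterra kernel. Thus $L^\gtrless$ are PSD, and by \Eq{eq:ladders} so are $\Sigma_c^>$ and $-\Sigma_c^<$.

\item The same rules applied to the Dyson equation give~\cite{book}
\begin{equation}\label{eq:KB}
\begin{split}
G'^\gtrless(t,t')={}&G'^R(t,0)\,g^\gtrless(0,0)\,G'^R(t',0)^\dagger\\
&+\int_0^tds\int_0^{t'}ds'\,G'^R(t,s)\,\Sigma_c^\gtrless(s,s')\,G'^R(t',s')^\dagger .
\end{split}
\end{equation}
Here $G'^R=\Theta(t-t')(G'^>-G'^<)$ solves a Volterra equation and tends to $1$ as $t\downarrow t'$. Hence $G'$ is admissible.

\item Fix $t_{\max}$. Since $\|G^\gtrless\|\le1$, all the Volterra kernels and their resolvent kernels are bounded on $[0,t_{\max}]^2$, uniformly in the admissible input. For two inputs, let $d(t)$ be the supremum on $[0,t]^2$ of the differences of their greater and lesser components, and let $d'(t)$ be the same quantity for the outputs. By the resolvent identity, the two kernels $\Sigma_c^\gtrless(s,s')$ differ by at most $C\,d(\max(s,s'))$, and the Hartree--Fock potentials differ by at most $C\,d(s)$. In the resolvent identity for $G'^R$, and in \Eq{eq:KB}, all time arguments of these differences are integrated. Therefore
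\[
d'(t)\le C'\int_0^td(s)\,ds .
\]
Successive iterates starting from $g$ thus differ by $O((C't_{\max})^k/k!)$ at step $k$, and converge uniformly to an admissible solution. The same inequality gives uniqueness. Since $t_{\max}$ is arbitrary, the solution exists for all times.
\end{enumerate}

\section{Consequences for Vertex Corrections and Parquet Theory}
\label{sec:applications}

\subsection{General Classes of Approximations}

\begin{corollary}\label{cor:all}
A positive approximation gives weight one to every skeleton of order at least two in each of the following cases.
\begin{enumerate}
\item It is exact through fourth order.
\item It is self-consistent and gives weight one to $D_d$, $D_x$, $D_3$ and $D_4$.
\item It is a self-consistent partial summation that contains $D_x$ and $D_3$.
\item It is a partial summation that is exact through third order.
\end{enumerate}
\end{corollary}

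\begin{proof}
Cases (i) and (ii) are instances of Theorem~\ref{thm:main}. For a partial summation, $\la B,A\ra=1$ alone implies that $[A]=[B]$ is a unit vector, by the Cauchy--Schwarz inequality. With \Eq{eq:four}, this reduces (iii) to (ii).

In case (iv), the same observation shows that all half-diagrams of rank one with at most two vertices have one unit vector $e_1$. The second cut used for \Eq{eq:crossing} then gives $\la T',T\ra=1$ for any two outward trees with disjoint pairs of legs at their root vertices, whatever the slots of the legs. All outward trees therefore have one unit vector $e_2$. Step (iii) of Lemma~\ref{lem:two} gives $\la e_2,[U]\ra=1$, and hence $[U]=e_2$, for every inward tree. Thus Lemma~\ref{lem:two} holds, and the rest of Section~\ref{sec:rigidity} uses no other information about the weights.
\end{proof}

Case (iv) shows that weights other than $0$ and $1$ are unavoidable in a construction such as \Eq{eq:third}. We can also exclude finite truncations and one-shot schemes.

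\begin{corollary}\label{cor:finite}
Let $w$ be positive.
\begin{enumerate}
\item If only finitely many skeletons have non-zero weight, they all have order at most two.
\item If $D_d$, $D_x$, $D_3$ and $D_4$ have weight one, some insertion diagram has weight at least one. The self-energy therefore cannot be a sum of skeletons evaluated with free or Hartree--Fock propagators.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $D$ be a skeleton of order $n\ge3$ with $w(D)\ne0$. Removing the vertex attached to the final external point leaves a half-diagram $A$ of rank one with $[A]\ne0$. Hence $w(A^*A)>0$. It suffices to show that $A^*A$, which has order $2n-2>n$, is a skeleton.

If the vertices of $A$ are split into two non-empty sets, one set carries at most two of the four open slots. Since $D$ is a skeleton, the split cuts at least two internal lines. A division of the closed diagram of $A^*A$ that splits both halves thus cuts at least four lines. If one half is not split, contracting it to a vertex turns the division into one of $\bar D$ or its mirror image, which again cuts at least four lines.

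For (ii), \Eq{eq:crossing} uses only the four stated weights. The trees in \Eq{eq:TT} satisfy $T^*T=T'^*T'$, so the Cauchy--Schwarz inequality gives $w(T^*T)\ge1$.
\end{proof}

\subsection{The Standard Approximations}

The following self-consistent schemes give weight one to $D_d$, $D_x$, $D_3$ and $D_4$, and each omits a skeleton. By Corollary~\ref{cor:all}, none of them is positive.
\begin{enumerate}
\item Hedin's expansion~\cite{Hedin} through any order $r\ge2$ in the screened interaction omits the diagram without fermion loops in which $r+1$ interaction lines all cross each other. The case $r=2$ is the double-triangle approximation.
\item The fluctuation-exchange approximation~\cite{FLEX} omits all skeletons beyond second order that are not necklaces.
\item In every skeleton beyond first order of the parquet approximation~\cite{parquet}, some pair of vertices is joined by at least two lines. It therefore omits the fifth-order skeletons for which $\bar D$ is the complete graph on five vertices.
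\end{enumerate}
By Theorem~\ref{thm:gluing}, each of these failures occurs on a fixed finite lattice at arbitrarily weak coupling. It is not caused by an instability or by an unphysical branch of the self-consistent equations. Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccccl@{}}
\toprule
Self-consistent approximation&$D_d$&$D_x$&$D_3$&$D_4$&Positive\\
\midrule
Second Born&1&1&0&0&yes~\cite{PSD,cutting}\\
$GW$&1&0&1&1&yes~\cite{PSD,cutting}\\
\Eq{eq:third}&1&1&1&3&yes\\
All skeletons through order $3$&1&1&1&0&no\\
All skeletons through order $n\ge4$&1&1&1&1&no\\
$GW$ plus second-order exchange&1&1&1&1&no\\
Hedin's expansion through order $r\ge2$&1&1&1&1&no\\
Fluctuation exchange&1&1&1&1&no\\
Parquet&1&1&1&1&no\\
Exact series&1&1&1&1&yes\\
\bottomrule
\end{tabular}
\caption{Weights of the four decisive skeletons. Among positive self-consistent approximations, the weights $1,1,1,1$ occur only for the exact correlation self-energy.}
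\label{tab:summary}
\end{table}

\section{Conclusions}
\label{sec:conclusions}

We have shown that positivity of the spectral function forces the weights of a diagrammatic approximation to be inner products of half-diagrams. A whole diagram can be cut in several ways, and its single weight must serve for all of them. Starting from the double triangle, this carries the correctness of a few low-order diagrams to every skeleton. There is consequently no hierarchy of incomplete resummations that is both positive and accurate to arbitrary order. Third order is the limit, and \Eq{eq:third} attains it together with the conservation laws.

The negative results concern positivity for all systems of the form \eqref{eq:H}, including those with complex hopping. They do not decide whether a given scheme is positive for a particular model, such as the Hubbard model or the electron gas. They also identify what a general remedy must give up. The constructions of Refs.~\cite{PSD,ADC} treat different cuts or time orderings of one diagram differently, and causal cluster methods~\cite{DCA} modify the spatial or momentum sums within diagrams. Beyond third order, some such departure from fixed weights for whole diagrams is necessary.

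\appendix

\section{The Sign of a Glued Diagram}
\label{app:signs}

Let $A$ be a half-diagram of rank $N$ with $n_A$ vertices and $\ell_A$ closed fermion loops. Following its open fermion paths defines a bijection $\pi_A$ from the root and the incoming legs to the outgoing legs. After numbering both sets, we regard $\pi_A$ as a permutation of $N+1$ objects and put
\[
\eta(A)=(-1)^{n_A+\ell_A}\sgn\pi_A .
\]
This is unchanged when closed loops are reversed.

Suppose that $\pi_B^{-1}\pi_A$ has $k$ cycles. In $B^*A$, the cycle through the root is the path between the external points, and every other cycle is a new fermion loop. Thus $\ell=\ell_A+\ell_B+k-1$. Since $\sgn\pi_B\sgn\pi_A=(-1)^{N+1-k}$, we obtain
\[
(-1)^{n_A+n_B+\ell+N}=\eta(B)\eta(A).
\]

\section{Ground-State Positivity of the Third-Order Approximation}
\label{app:ground}

Consider matrix functions of $\tau$ that are continuous except for a possible jump at $0$, with norm $\sup_\tau\|F(\tau)\|+\int\|F(\tau)\|\,d\tau$. Pointwise products and convolutions are bounded bilinear operations in this norm. On the unit ball about $g$, the self-energy \eqref{eq:third} and its Lipschitz constant are $O(\lambda)$. For small complex $\lambda$, the map $G\mapsto G'$ defined by the Dyson equation is therefore an analytic contraction of this ball. Its fixed point is analytic in $\lambda$ and has the expansion \eqref{eq:series}.

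We claim that for small real $\lambda$ every iterate starting from $g$ is a finite sum
\begin{equation}\label{eq:poles}
\sum_j\sgn(\omega_j)\,\Theta(\omega_j\tau)\,e^{-\omega_j\tau}B_j,
\qquad B_j\ge0,\quad\omega_j\in\mathbb R\setminus\{0\}.
\end{equation}
Call such a sum \emph{fermionic}, and call the same sum without the factors $\sgn(\omega_j)$ \emph{bosonic}. If $G$ is fermionic, then so is $\tilde G$, and both kernels $K$ are bosonic. Factorizing their residues, we can write the transform $K(\zeta)=\int e^{\zeta\tau}K(\tau)\,d\tau$, for imaginary $\zeta$, as
\[
K(\zeta)=C^\dagger(M_0-\zeta S)^{-1}C,
\]
where $M_0$ and $S$ are diagonal with entries $|\omega_j|$ and $\sgn\omega_j$. Summing the ladder gives
\[
L(\zeta)=C^\dagger(M-\zeta S)^{-1}C,\qquad M=M_0+\kappa\,CuC^\dagger .
\]
The matrix $M$ is positive definite when $|\kappa|\,\|u\|\,\|C^\dagger M_0^{-1}C\|<1$. Since $C^\dagger M_0^{-1}C=\int K(\tau)\,d\tau$, this holds uniformly on the ball for small $\lambda$. The Hermitian matrix $M^{-1/2}SM^{-1/2}$ has non-zero eigenvalues $1/\omega_j'$, and diagonalizing it yields
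\[
L(\zeta)=\sum_j\frac{b_jb_j^\dagger}{1-\zeta/\omega_j'}
=\sum_j\frac{|\omega_j'|\,b_jb_j^\dagger}{|\omega_j'|-\zeta\sgn\omega_j'}
\]
for some vectors $b_j$. Thus $L$ is bosonic.

The contractions in \Eq{eq:ladders} take two PSD matrices to a PSD matrix, so $\Sigma_c$ is fermionic. Hence $\Sigma_c(\zeta)=Z^\dagger(\Lambda-\zeta)^{-1}Z$ with $\Lambda$ real and diagonal. If $h_{\rm HF}$ is the Hermitian matrix $h$ plus the Hartree--Fock potential, then $G'(\zeta)=[h_{\rm HF}-\zeta-\Sigma_c(\zeta)]^{-1}$ is the upper left block of the resolvent of
\[
\begin{pmatrix}h_{\rm HF}&Z^\dagger\\ Z&\Lambda\end{pmatrix}.
\]
It therefore equals $\sum_jB_j/(\omega_j-\zeta)$ with real $\omega_j$, $B_j\ge0$ and $\sum_jB_j=1$. There is no pole at zero, because $G'(\tau)$ is integrable. This proves the claim.

For $\tau>0$ the iterates are thus Laplace transforms of PSD matrix measures on $[0,\infty)$ with total mass at most $1$. A subsequence of these measures converges vaguely to a PSD measure. Since $e^{-\omega\tau}$ vanishes at infinity, its Laplace transform is the fixed point. This establishes \Eq{eq:positive} and completes the proof of Theorem~\ref{thm:third}.

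\end{document}
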